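\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hn}{{\mathcal H}^{N-1}}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\Ys}{{\mathcal Y}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\pD}{\partial_D\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title[Convergence of Ambrosio-Tortorelli evolutions]
{A short proof of the convergence of \\ Ambrosio-Tortorelli quasi-static evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
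We give a short proof of Giacomini's theorem that quasi-static evolutions of the
Ambrosio-Tortorelli functional converge to a quasi-static growth of brittle fracture.
The geometric transfer of jump sets is replaced by a rounding argument: a competitor is made
piecewise constant near the crack, and its jumps there are then subtracted off.
Bulk and surface energies converge at every time. We also show that the theorem requires
a mild condition on the Dirichlet boundary, which is missing from its original statement.
\end{abstract}
\maketitle
{\small \tableofcontents}

\section{Introduction}
\label{intr}

In the model of Francfort and Marigo \cite{FM}, a crack in an elastic body can only grow,
it minimizes at each time the sum of bulk and surface energy among larger cracks, and the
total energy changes by the work of the loads. For antiplane shear, such evolutions were
constructed by Dal Maso and Toader \cite{DMT} in the plane, with a bound on the number of
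components of the crack, and by Francfort and Larsen \cite{FL} in $SBV$, in every dimension.

In computations (see \cite{BFM}) the crack is replaced by a phase field $v$ with values in
$[0,1]$, and the energy by the functional of Ambrosio and Tortorelli \cite{AT1,AT2}
$$
F_\eps(u,v):=\int_\Om(\eta_\eps+v^2)|\nabla u|^2\,dx+MM_\eps(v),\qquad
MM_\eps(v):=\int_\Om\Big(\frac\eps2|\nabla v|^2+\frac{(1-v)^2}{2\eps}\Big)dx,
$$
where $\eta_\eps>0$ and $\eta_\eps/\eps\to0$. Giacomini \cite{G} constructed quasi-static
evolutions for $F_\eps$, in which $v$ decreases in time. His main result
\cite[Theorem 3.2]{G} is that they converge, as $\eps\to0$, to an evolution in the sense of
\cite{FL}. Our purpose is to prove this result in a simpler way.

The difficulty is to pass to the limit in the minimality condition. A competitor $z$ for the
limit problem may jump for free on the existing crack $\Gamma$. It must therefore be
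approximated with phase fields which lie below the given ones $v_n$, and whose additional
surface energy is at most $\hn(S_z\setminus\Gamma)$. For sharp cracks this is achieved by the
jump transfer theorem \cite[Theorem 2.1]{FL}. One covers $\Gamma$ by small cubes in which it is
almost flat, reflects $z$ from both sides in each cube, and joins the two reflections along a
level set of an approximating displacement. In \cite[Section 6]{G} this construction is
refined, and each kind of interface it creates is given its own phase field and cut-off
function: the level sets, the horizontal and lateral faces of a thin rectangle in each cube,
and the faces in the cubes which meet the boundary. We know of no other proof of the theorem.
For related models, the transfer has been adapted in \cite{DFT,FS} and recently by Duong and
Friedrich \cite{DF}. For sharp cracks, Giacomini and Ponsiglione \cite{GP} replace it by
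$\Gamma$-convergence and integral representation theorems.

The proof given here has two ingredients.
\begin{itemize}
\item[(1)] \emph{Rounding.} Within distance $h$ of a large compact part of $S_z\cap\Gamma$,
we round $z$ to a grid whose step is a small multiple of $\sqrt h$. At this scale both the
change of the gradient and the area of the new jumps are small. The rounded function has
only finitely many jump heights on the compact set, and so it can be written as
\begin{equation}
\label{intrdec}
r+\sum_{j=1}^k\alpha_j\theta_j1_{\{y^j>c_j\}}.
\end{equation}
Here $\alpha_j,c_j$ are numbers, $\theta_j$ are Lipschitz functions, $y^j$ are among the
displacements which generate $\Gamma$, and $r$ has almost no jump on $\Gamma$. Hence $r$ can be
approximated by the static theorem of Ambrosio and Tortorelli.
\item[(2)] \emph{Cutting.} In the sum we replace $y^j$ by its approximation $y^j_n$, and we
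multiply $v_n$ by one explicit function which vanishes on the level sets $\{y^j_n=c_j\}$ near
the crack. On average over the levels, this costs $O(\sqrt h)$.
\end{itemize}
No covering by cubes or blow-up is needed, and the two steps do not distinguish between
interior and boundary points of the crack.

Several ideas are borrowed. The use of level sets is due to \cite{FL}. Building a phase field
from the displacement, and truncating $v_n$ to make room for a cut-off function, are ideas
of \cite{G}, and our treatment of the time variable follows the scheme of \cite{FL,G}.
Approximation by piecewise constant functions through the coarea formula is classical, and a
reduction to such functions is also central in \cite{GP}. What appears to be new is the
localized rounding and the resulting decomposition \eqref{intrdec}. Finally, Duong and
Friedrich \cite{DF} observed that the exceptional times in Giacomini's theorem come from fixing
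a countable set of times in advance, and they avoid them for the eigenfracture model. We
avoid them here as well.

Apart from standard facts on $BV$ functions, we quote only Ambrosio's compactness theorem and
the static Ambrosio-Tortorelli theorem without boundary conditions. No result of \cite{FL} or
\cite{G} enters the proof.

One point of the statement needs care. In \cite{G} the Dirichlet boundary $\pD$ is any
relatively open subset of $\partial\Om$. In this generality the theorem is false, already at
time $0$. We make the customary assumption (see for instance \cite{CC}) that the relative
boundary of $\pD$ is $\hn$-negligible. It serves only to obtain the static approximation with
boundary conditions, which is also invoked in \cite{G}. Our proof covers every $\pD$ for which
that approximation holds.

Section \ref{notation} collects the definitions and the static facts, and Section
\ref{mainresult} states the theorem. It is proved in Section \ref{evofracture}, except for the
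construction of competitors, which occupies Section \ref{sectransfer}. Section \ref{final}
contains the counterexample for irregular $\pD$.

\section{Notation and Preliminaries}
\label{notation}

{\it Basic notation.}
The set $\Om\subseteq\R^N$ is open, bounded and Lipschitz, and $\pD$ is a relatively open
subset of $\partial\Om$ with
\begin{equation}
\label{null}
\hn\big(\overline{\pD}\setminus\pD\big)=0.
\end{equation}
We use the following conventions:
\begin{itemize}
\item[-] $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the scalar product of
$L^2(\Om;\R^N)$;
\item[-] $H^1_D:=\{y\in H^1(\Om): y=0\text{ on }\pD\}$ and $V:=\{v\in 1+H^1_D: 0\le v\le1\}$;
\item[-] given $\eps_n\to0$, we write $\eta_n,F_n,MM_n$ for
$\eta_{\eps_n},F_{\eps_n},MM_{\eps_n}$, and we suppose $\eta_n\le1$;
\item[-] $F_n(u,v;A)$ and $MM_n(v;A)$ are the same integrals taken over $A$;
\item[-] inclusions between jump sets and cracks hold up to $\hn$-negligible sets.
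\end{itemize}

\vskip10pt
{\it Special functions of bounded variation.}
Our reference is \cite{AFP}. The jump set of $z\in SBV$ is denoted by $S_z$, and we put
$$
X:=\{z\in SBV(\Om)\cap L^\infty(\Om): \|\nabla z\|+\hn(S_z)<\infty\}.
$$
Fix an open ball $B\supseteq\Omb$ and consider the open set
$\Om':=B\setminus(\partial\Om\setminus\pD)$. For $z\in SBV(\Om)$, let $J(z)$ be the jump set in
$\Om'$ of the extension of $z$ by zero. In terms of the trace,
$$
J(z)=S_z\cup\{x\in\pD: z(x)\ne0\}.
$$
Functions of $X$ and of $H^1_D$ are always extended to $\Om'$ by $0$, and those of $V$ by $1$.
In the last two cases the extension belongs to $H^1(\Om')$.

Up to a negligible set, $J(z)$ is covered by countably many Lipschitz graphs, and the normals to
two such sets agree up to sign $\hn$-a.e.\ on their intersection. If a compact set $K$ lies in
finitely many Lipschitz graphs, then there is $M>0$ such that
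\begin{equation}
\label{tube}
|U_h(K)|\le Mh\quad\text{for }0<h\le1,\qquad\text{where }U_h(K):=\{x:\dist(x,K)<2h\}.
\end{equation}
The coarea formula \cite[Theorem 3.40]{AFP} says that almost all the sets $\{z>c\}$ have finite
perimeter, and that $\int_\R\hn(A\cap\partial^*\{z>c\})\,dc=|Dz|(A)$ for every Borel set
$A\subseteq\Om'$. Ambrosio's compactness theorem \cite[Theorems 4.7 and 4.8]{AFP} reads as
follows.

\begin{theorem}
\label{SBVcompact}
Let $A$ be open and bounded, and let $z_n\in SBV(A)$ with
$\|z_n\|_\infty+\int_A|\nabla z_n|^2dx+\hn(S_{z_n})$ bounded. Then along a subsequence
$z_n\to z\in SBV(A)$ in $L^2(A)$, $\nabla z_n\weak\nabla z$ in $L^2(A;\R^N)$, and
$\hn(S_z)\le\liminf_n\hn(S_{z_n})$.
\end{theorem}

\vskip10pt
{\it Quasi-static evolutions.}
Let $g\in W^{1,1}([0,1];H^1(\Om))$. Following \cite{FL}, a \emph{quasi-static evolution of brittle
fracture} with datum $g$ is a map $t\mapsto u(t)\in SBV(\Om)$, together with the cracks
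\begin{equation}
\label{crack}
\Gamma(t):=\bigcup_{s\in I,\ s\le t}J(u(s)-g(s)),
\end{equation}
where $I\ni0$ is countable and dense in $[0,1]$, such that:
\begin{itemize}
\item[(F1)] $J(u(t)-g(t))\subseteq\Gamma(t)$ for all $t$;
\item[(F2)] $u(0)$ minimizes $\|\nabla w\|^2+\hn(J(w-g(0)))$ over $w\in SBV(\Om)$;
\item[(F3)] for all $t$, $u(t)$ minimizes $\|\nabla w\|^2+\hn(J(w-g(t))\setminus\Gamma(t))$ over
$w\in SBV(\Om)$;
\item[(F4)] the energy $\Es(t):=\|\nabla u(t)\|^2+\hn(\Gamma(t))$ satisfies, for all $t$,
$$
\Es(t)=\Es(0)+2\int_0^t\langle\nabla u(\tau),\nabla\dot g(\tau)\rangle\,d\tau.
$$
\end{itemize}
Following \cite{G}, a \emph{quasi-static evolution for $F_\eps$} with datum $g$ is a strongly
measurable map $t\mapsto(u(t),v(t))\in(g(t)+H^1_D)\times V$ such that, for all $t\in[0,1]$:
\begin{itemize}
\item[(A1)] $v(t)\le v(s)$ whenever $s\le t$;
\item[(A2)] $(u(t),v(t))$ minimizes $F_\eps$ among the pairs $(u,v)\in(g(t)+H^1_D)\times V$ with
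$v\le v(t)$, and for $t=0$ it does so without the constraint $v\le v(0)$;
\item[(A3)] $\displaystyle F_\eps(u(t),v(t))=F_\eps(u(0),v(0))
+2\int_0^t\langle(\eta_\eps+v^2(\tau))\nabla u(\tau),\nabla\dot g(\tau)\rangle\,d\tau$.
\end{itemize}
These are the evolutions provided by \cite[Theorem 3.1]{G}. The way they are constructed plays
no role below.

\vskip10pt
{\it The Ambrosio-Tortorelli functional.}
We need the theorem of \cite{AT1,AT2} only for bounded limits. In this case recovery sequences
can be truncated, and so converge in $L^2$.

\begin{theorem}
\label{at}
Let $A$ be open, bounded and Lipschitz, let $y\in SBV(A)\cap L^\infty(A)$, and let $\eps_n\to0$.
If $y_n,v_n\in H^1(A)$, $0\le v_n\le1$ and $y_n\to y$ in $L^2(A)$, then
$$
\int_A|\nabla y|^2\,dx+\hn(S_y)\le\liminf_nF_n(y_n,v_n;A).
$$
Moreover, there are such $y_n,v_n$ for which $F_n(y_n,v_n;A)$ converges to the left-hand side.
\end{theorem}

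Let $v_n\in V$ with $\sup_nMM_n(v_n)<\infty$, so that $v_n\to1$ in $L^2(\Om)$. We say that a
sequence $y_n\in H^1_D$ is \emph{controlled by} $(v_n)$ if
$$
\sup_n\big(\|y_n\|_\infty+F_n(y_n,v_n)\big)<\infty.
$$
A \emph{limit crack of} $(v_n)$ is a set $\Gamma=\bigcup_{y\in\Ys}J(y)$, where $\Ys$ is a countable
family of $L^2$-limits of sequences controlled by $(v_n)$. Part (a) of the next lemma shows that
this makes sense.

\begin{lemma}
\label{lower}
Let $v_n\in V$ with $\sup_nMM_n(v_n)<\infty$.
\begin{itemize}
\item[(a)] A sequence $(y_n)$ controlled by $(v_n)$ is relatively compact in $L^2(\Om)$. If
$y_n\to y$, then $y\in X$ and $\omega_n\nabla y_n\weak\nabla y$ in $L^2$, where $\omega_n$ is any of
$v_n$, $(\eta_n+v_n^2)^{1/2}$, $\eta_n+v_n^2$.
\item[(b)] Every limit crack $\Gamma$ of $(v_n)$ satisfies $\hn(\Gamma)\le\liminf_nMM_n(v_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\int_\Om(1-v_n)|\nabla v_n|\,dx\le MM_n(v_n)$, the coarea formula gives
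$c_n\in(\frac14,\frac12)$ such that the sets $G_n:=\{v_n>c_n\}$ have bounded perimeters. Moreover
$|\Om\setminus G_n|\to0$. Theorem \ref{SBVcompact}, applied to $y_n1_{G_n}$, gives the compactness,
and shows that $y\in X$ and $1_{G_n}\nabla y_n\weak\nabla y$. To conclude, note that $\omega_n$ is
uniformly bounded and tends to $1$ in measure, and that $\omega_n\nabla y_n$ is bounded in $L^2$,
so that its restriction to $\Om\setminus G_n$ tends weakly to $0$.

(b) Take finitely many disjoint compact sets $K_i\subseteq J(y^i)$ with $y^i=\lim_ny^i_n\in\Ys$, and
disjoint smooth open sets $A_i$ with $K_i\subseteq A_i\subset\subset\Om'$. Apply Theorem \ref{at} in
$A_i$ to $(\sigma y^i_n,v_n)$ and let $\sigma\to0^+$. This gives
$\hn(K_i)\le\liminf_nMM_n(v_n;A_i)$. Sum over $i$ and use inner regularity.
\end{proof}

\vskip10pt
{\it Boundary conditions.}
They are included in the upper bound by the usual device of pushing the boundary jump into
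$\Om$. This is the only place where \eqref{null} is used.

\begin{proposition}
\label{static}
For every $r\in X$ and $\eps_n\to0$ there are $r_n\in H^1_D$ and $w_n\in V$ such that
$$
\int_\Om(\eta_n+w_n^2)|\nabla r_n-\nabla r|^2\,dx\to0,\qquad\limsup_nMM_n(w_n)\le\hn(J(r)).
$$
\end{proposition}

\begin{proof}
Suppose first that $r$ vanishes in a neighborhood $G$ of $\overline{\pD}$, and let $(r_n,w_n)$ be
the recovery sequence of Theorem \ref{at} in $\Om$. By Lemma \ref{lower} with empty Dirichlet
boundary, $(\eta_n+w_n^2)^{1/2}\nabla r_n\weak\nabla r$ and $\liminf_nMM_n(w_n)\ge\hn(S_r)$. Hence the
two parts of the energy converge separately, the weak convergence is strong, and both
estimates hold. Choose Lipschitz functions $\chi,\psi$ with values in $[0,1]$ such that
$\chi\psi=0$, $\chi=1$ outside $G$, and $\psi=1$ on $\pD$. The pair $(\chi r_n,\max\{w_n,\psi\})$
belongs to $H^1_D\times V$. It still satisfies the estimates, because
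$$
\nabla(\chi r_n)-\nabla r=\chi(\nabla r_n-\nabla r)+(r_n-r)\nabla\chi,\qquad
MM_n(\max\{w_n,\psi\})\le MM_n(w_n)+\eps_n\|\nabla\psi\|^2.
$$

In the general case, extend $r$ by local reflections in $\partial\Om$ and a partition of unity.
This gives a bounded $\hat r\in SBV(\R^N)$ with $\nabla\hat r\in L^2$, $\hn(S_{\hat r})<\infty$ and
$\hn(S_{\hat r}\cap\partial\Om)=0$. Given $\delta>0$, by \eqref{null} there is a finite union $O$ of
open balls with $\overline{\pD}\subseteq O$ and $\hn(\overline O\cap\partial\Om\setminus\pD)<\delta$.
Let $\tilde r:=0$ on $O\setminus\Om$ and $\tilde r:=\hat r$ elsewhere. Then
$\hn(S_{\tilde r}\cap\Omb)\le\hn(J(r))+\delta$. Gluing the outward directions of the Lipschitz charts,
we find $\xi\in C_c^\infty(\R^N;\R^N)$ such that $x+s\xi(x)\notin\Omb$ for all $x\in\partial\Om$ and all
small $s>0$. The functions $r^s(x):=\tilde r(x+s\xi(x))$, $x\in\Om$, belong to $X$ and vanish near
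$\overline{\pD}$. Since ${\rm id}+s\xi\to{\rm id}$ in $C^1$ as $s\to0^+$, we have
$$
\|\nabla r^s-\nabla r\|\to0,\qquad\limsup_{s\to0^+}\hn(J(r^s))\le\hn(S_{\tilde r}\cap\Omb).
$$
The first case and a diagonal argument complete the proof.
\end{proof}

\section{The Main Result}
\label{mainresult}

\begin{theorem}
\label{mainthm}
Let $g_n\to g$ in $W^{1,1}([0,1];H^1(\Om))$ with $\sup_{n,t}\|g_n(t)\|_\infty<\infty$, and let
$\eps_n\to0$. Let $(u_n,v_n)$ be a quasi-static evolution for $F_{\eps_n}$ with datum $g_n$. Then there
are a subsequence and a quasi-static evolution of brittle fracture $(u,\Gamma)$ with datum $g$
such that, for every $t\in[0,1]$:
\begin{itemize}
\item[(a)] $F_n(u_n(t),v_n(t))\to\Es(t)$;
\item[(b)] $v_n(t)\nabla u_n(t)\to\nabla u(t)$ strongly in $L^2(\Om;\R^N)$, and
$$
\int_\Om(\eta_n+v_n^2(t))|\nabla u_n(t)|^2\,dx\to\int_\Om|\nabla u(t)|^2\,dx,\qquad
MM_n(v_n(t))\to\hn(\Gamma(t)).
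$$
\end{itemize}
\end{theorem}

In \cite[Theorem 3.2]{G} one is given uniformly bounded data $g_h\to g$, continuous in space, and
an evolution for each pair $(\eps,h)$. The assertion is that, for suitable $\eps_n\to0$ and
$h_n\to\infty$, (a) holds at all times and (b) holds at the continuity points of
$\hn(\Gamma(\cdot))$. This follows from Theorem \ref{mainthm}, starting from arbitrary sequences
$\eps_n\to0$ and $h_n\to\infty$. The continuity of $g_h$ is not needed.

\section{Convergence to a quasi-static growth of brittle fracture}
\label{evofracture}

The competitors which carry the minimality to the limit are supplied by the following result,
proved in Section \ref{sectransfer}.

\begin{theorem}
\label{transfer}
Let $v_n\in V$ with $\sup_nMM_n(v_n)<\infty$, and let $\Gamma$ be a limit crack of $(v_n)$. Let
$z\in X$ and $0<\delta<\frac12$. Then, along a subsequence, there are $z_n\in H^1_D$ and
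$\tilde v_n\in V$ with $\tilde v_n\le v_n$ such that
\begin{gather}
\label{trbulk}
\limsup_n\int_\Om(\eta_n+\tilde v_n^2)|\nabla z_n-\nabla z|^2\,dx\le\delta^2,\\
\label{trsurf}
\limsup_n\big[MM_n(\tilde v_n)-MM_n(v_n)\big]\le\hn(J(z)\setminus\Gamma)+C\delta,
\end{gather}
where $C$ depends only on $\sup_nMM_n(v_n)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $y_n:=u_n-g_n$ and $a_n:=\eta_n+v_n^2$, and set
$$
e_n(t):=\int_\Om a_n(t)|\nabla u_n(t)|^2\,dx,\qquad\lambda_n(t):=MM_n(v_n(t)),\qquad
E_n:=e_n+\lambda_n.
$$
The letter $C$ denotes constants independent of $n$ and of time. Note that $g_n(t)\to g(t)$ in
$H^1(\Om)$, uniformly in $t$.

\vskip6pt\noindent
{\it Step 1: estimates.}
By (A2), $u_n(t)$ minimizes $\int_\Om a_n(t)|\nabla u|^2dx$ on $g_n(t)+H^1_D$. So does its truncation
at $\pm\|g_n(t)\|_\infty$, which by strict convexity has the same gradient. We may therefore
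assume $\|y_n(t)\|_\infty\le C$. Comparison with $g_n(t)$ gives $e_n(t)\le C$, and comparison with
$(g_n(0),1)$ gives $E_n(0)\le C$. By (A3),
$$
|E_n(t)-E_n(s)|\le C\int_s^t\|\nabla\dot g_n\|\,d\tau\qquad\text{for }s\le t,
$$
so that $E_n\le C$. In view of (A1), $(y_n(s))$ is controlled by $(v_n(t))$ whenever $s\le t$.

For $s\le t$, the Euler equation of $u_n(t)$ and the inequality $a_n(t)\le a_n(s)$ yield
\begin{equation}
\label{pyth}
\begin{split}
\int_\Om a_n(t)|\nabla y_n(s)-\nabla y_n(t)|^2\,dx
&=\int_\Om a_n(t)|\nabla u_n(s)+\nabla g_n(t)-\nabla g_n(s)|^2\,dx-e_n(t)\\
&\le e_n(s)-e_n(t)+C\|\nabla g_n(t)-\nabla g_n(s)\|\\
&\le\Lambda_n(t)-\Lambda_n(s),
\end{split}
\end{equation}
where $\Lambda_n(t):=\lambda_n(t)+C_0\int_0^t\|\nabla\dot g_n\|\,d\tau$ with a suitable constant $C_0$.
In particular the functions $\Lambda_n$ are nondecreasing, and they are uniformly bounded.

\vskip6pt\noindent
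{\it Step 2: the limit.}
By Helly's theorem we may suppose that $\Lambda_n\to\Lambda$ pointwise. Then $\lambda_n\to\lambda$
pointwise, and $\Lambda-\lambda$ is continuous. Let $I\ni0$ be a countable dense subset of $[0,1]$
containing the discontinuity points of $\Lambda$. By Lemma \ref{lower}(a), after a further
extraction, $E_n(0)$ converges and $y_n(s)\to y(s)\in X$ in $L^2(\Om)$ for all $s\in I$. This is the
subsequence of the statement. For $t\notin I$ let $y(t)\in X$ be any cluster point of $(y_n(t))$.
Put $u:=y+g$, and define $\Gamma(t)$ by \eqref{crack}.

If $\bar y$ is a cluster point of $(y_n(t))$ and $s\in I$, then \eqref{pyth} and Lemma
\ref{lower}(a) give
\begin{equation}
\label{cont}
\|\nabla\bar y-\nabla y(s)\|^2\le|\Lambda(t)-\Lambda(s)|.
\end{equation}
Hence, for $t\notin I$, all cluster points have the same gradient, and $\nabla u(s)\to\nabla u(t)$ in
$L^2$ as $s\to t$ in $I$. By Lemma \ref{lower}(a) again, for every $t\in[0,1]$ and with no further
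extraction,
\begin{equation}
\label{weakconv}
\omega_n\nabla u_n(t)\weak\nabla u(t)\qquad\text{for }\omega_n=v_n(t),\ a_n(t)^{1/2},\ a_n(t).
\end{equation}
By dominated convergence in (A3),
\begin{equation}
\label{Elim}
E(t):=\lim_nE_n(t)=E(0)+2\int_0^t\langle\nabla u(\tau),\nabla\dot g(\tau)\rangle\,d\tau.
\end{equation}
Thus $e_n(t)$ converges as well, to $e(t):=E(t)-\lambda(t)$.

\vskip6pt\noindent
{\it Step 3: minimality.}
Fix $t$. Along a subsequence on which $y_n(t)\to y(t)$, the set $\Gamma^*(t):=\Gamma(t)\cup J(y(t))$
is a limit crack of $(v_n(t))$. It equals $\Gamma(t)$ if $t\in I$. By Lemma \ref{lower}(b),
\begin{equation}
\label{lsc}
\hn(\Gamma^*(t))\le\lambda(t).
\end{equation}
Given $z\in X$, test (A2) with $(z_n+g_n(t),\tilde v_n)$, where $z_n,\tilde v_n$ come from Theorem
\ref{transfer}. Let $n\to\infty$ and then $\delta\to0$. Together with \eqref{weakconv}, this gives
\begin{equation}
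\label{min}
\|\nabla u(t)\|^2\le e(t)\le\|\nabla z+\nabla g(t)\|^2+\hn(J(z)\setminus\Gamma^*(t)).
\end{equation}
The choice $z=y(t)$ shows that $e(t)=\|\nabla u(t)\|^2$. Since $\|v_n(t)\nabla u_n(t)\|^2\le e_n(t)$, the
weak convergence of $v_n(t)\nabla u_n(t)$ is strong.

At $t=0$ we may also test (A2) with the pairs of Proposition \ref{static}. We obtain
\begin{equation}
\label{min0}
\Es(0)\le E(0)\le\|\nabla z+\nabla g(0)\|^2+\hn(J(z))\qquad\text{for all }z\in X,
\end{equation}
and $z=y(0)$ gives $E(0)=\Es(0)$.

\vskip6pt\noindent
{\it Step 4: energy balance.}
Let $s<s'$ belong to $I$. By \eqref{min} at time $s$ with $z=y(s')$,
$$
\Es(s')-\Es(s)\ge2\int_s^{s'}\langle\nabla u(s'),\nabla\dot g(\tau)\rangle\,d\tau
-\Big(\int_s^{s'}\|\nabla\dot g(\tau)\|\,d\tau\Big)^2.
$$
For $t\in I$, sum these inequalities over a partition of $[0,t]$ with nodes in $I$, and let the
mesh tend to $0$. The sum of the quadratic terms tends to $0$. By the continuity property
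found after \eqref{cont} and dominated convergence,
$$
\Es(t)\ge\Es(0)+2\int_0^t\langle\nabla u(\tau),\nabla\dot g(\tau)\rangle\,d\tau
=E(t)=\|\nabla u(t)\|^2+\lambda(t).
$$
So $\hn(\Gamma(t))\ge\lambda(t)$ for $t\in I$. The same follows for $t\notin I$, because $\Gamma$
increases and $\lambda$ is continuous at $t$. Comparing with \eqref{lsc}, we find that for every $t$
$$
\hn(\Gamma(t))=\lambda(t),\qquad\Gamma^*(t)=\Gamma(t),\qquad\Es(t)=E(t).
$$
This completes the proof of (a) and (b), and gives (F1) and, by \eqref{Elim}, (F4). Finally,
\eqref{min0} and \eqref{min} are (F2) and (F3) for competitors $w\in g(t)+X$. Any other competitor
of finite energy is brought into this class by truncation at $\pm\|g(t)\|_\infty$, which increases
neither $\|\nabla w\|$ nor $J(w-g(t))$.
\end{proof}

\begin{remark}
As in \cite{FL}, the set of times in \eqref{crack} can be prescribed, if (b) is given up at the
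jumps of the surface energy. Let $I_0\ni0,1$ be countable and dense, take $I\supseteq I_0$, and define
$\Gamma_0$ by \eqref{crack} with $I_0$ in place of $I$. Since \eqref{min} remains true for a smaller
crack, Step 4 with nodes in $I_0$ gives $\Gamma_0(t)=\Gamma(t)$ for $t\in I_0$ and at the continuity
points of $\lambda$. At any other $t$, redefine $y(t)$ as a limit of $y(s_k)$ with $s_k\in I_0$,
$s_k\uparrow t$. The gradients converge strongly by \eqref{cont}, so (F3) and (F4) pass to the limit.
Theorem \ref{SBVcompact} in $\Om'\setminus K$ gives
$\hn(J(y(t))\setminus K)\le\hn(\Gamma_0(t)\setminus K)$ for every compact $K\subseteq\Gamma_0(t)$, and (F1)
follows.
\end{remark}

\section{Proof of Theorem \ref{transfer}}
\label{sectransfer}

We first show that a competitor can be made piecewise constant near a compact piece of
the crack.

\begin{lemma}
\label{rounding}
Let $z\in X$ and $\delta>0$, and let $K\subseteq\Om'$ be a compact set contained in finitely many
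Lipschitz graphs. Then there is $z'\in X$ which takes finitely many values in a neighborhood
of $K$ and satisfies
$$
\|\nabla z'-\nabla z\|\le\delta,\qquad\hn(J(z')\setminus J(z))\le\delta.
$$
\end{lemma}

\begin{proof}
Let $M$ be as in \eqref{tube}, and let $h\le1$ be so small that $U:=U_h(K)\subseteq\Om'$. Put
$$
\tau:=\frac\delta2\sqrt{\frac hM},\qquad\gamma_h:=\|1_U\nabla z\|,\qquad
q_\sigma:=\tau\Big\lfloor\frac z\tau+\sigma\Big\rfloor\quad(0<\sigma<1).
$$
The function $q_\sigma$ takes finitely many values, vanishes where $z$ does, and satisfies
$|q_\sigma-z|\le\tau$. For a.e.\ $\sigma$ it belongs to $X$, has $\nabla q_\sigma=0$, and jumps only on
the sets $\partial^*\{z>\tau(i-\sigma)\}$, $i\in\Z$. By the coarea formula,
$$
\int_0^1\hn\big(J(q_\sigma)\cap U\setminus J(z)\big)\,d\sigma\le\frac1\tau|Dz|(U\setminus J(z))
=\frac1\tau\int_U|\nabla z|\,dx\le\frac{\sqrt{Mh}}\tau\,\gamma_h=\frac{2M}\delta\,\gamma_h.
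$$
Fix such a $\sigma$ for which the integrand is at most $2M\gamma_h/\delta$. Let $\theta$ be a
$\frac1h$-Lipschitz function with values in $[0,1]$, equal to $1$ within distance $h$ of $K$ and to
$0$ outside $U$. Set $z':=z+\theta(q_\sigma-z)$. Then $z'=q_\sigma$ near $K$,
$J(z')\subseteq J(z)\cup(J(q_\sigma)\cap U)$, and
$$
\|\nabla z'-\nabla z\|\le\|\theta\nabla z\|+\tau\|\nabla\theta\|
\le\gamma_h+\frac\tau h\sqrt{Mh}=\gamma_h+\frac\delta2.
$$
Since $\gamma_h\to0$ as $h\to0$, it suffices to take $h$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Write $\Gamma=\bigcup_{y\in\Ys}J(y)$. We may suppose that $-y\in\Ys$ whenever $y\in\Ys$.

\vskip6pt\noindent
{\it Step 1: reduction to finitely many jump heights.}
Choose a compact set $K\subseteq J(z)\cap\Gamma$, contained in finitely many Lipschitz graphs, with
$\hn(J(z)\cap\Gamma\setminus K)\le\delta$. Let $z'$ be given by Lemma \ref{rounding}.

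At $\hn$-a.e.\ $x\in K\cap J(z')$, some $y\in\Ys$ jumps with the same normal as $z'$. After changing
the sign of $y$ and of the normal if necessary, the one-sided limits at $x$ satisfy
\begin{equation}
\label{class}
\max\{y^-(x),0\}<b<b'<y^+(x),\qquad(z')^+(x)-(z')^-(x)=\alpha,
\end{equation}
where $b,b'$ are rational and, thanks to the rounding, $\alpha$ belongs to a fixed finite set. There
are only countably many quadruples $(y,b,b',\alpha)$. By inner regularity we find disjoint compact
sets $K_1,\dots,K_k$ in $K\cap J(z')$, which cover it up to measure $\delta$, such that \eqref{class}
holds on each $K_j$ with a single quadruple $(y^j,b_j,b_j',\alpha_j)$. Thus
\begin{equation}
\label{rest}
\hn\Big(J(z')\setminus\bigcup_jK_j\Big)\le\hn(J(z)\setminus\Gamma)+3\delta.
\end{equation}
Let $y^j_n\to y^j$ be controlled by $(v_n)$, and let $L:=\sup_{n,j}\|v_n\nabla y^j_n\|^2<\infty$.

\vskip6pt\noindent
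{\it Step 2: choice of the levels.}
We introduce a new parameter $h\in(0,1)$, so small that the sets $W_j:=U_h(K_j)$ are disjoint and
contained in $\Om'$. Put $\ell_n:=\eps_n/\sqrt h$, and for $c\in\R$
$$
A^j_n(c):=\{x\in W_j\cap\Om:|y^j_n(x)-c|<\ell_n\},\qquad
R^j_n(c):=\frac1{\eps_n}\int_{A^j_n(c)}\big(h\,v_n^2|\nabla y^j_n|^2+1\big)\,dx,
$$
$$
P^j(c):=\hn\big(\partial^*\{y^j>c\}\cap W_j\setminus K_j\big).
$$
Fubini's theorem, \eqref{tube} for $K$, and the coarea formula give
$$
\int_\R R^j_n(c)\,dc\le\frac{2\ell_n}{\eps_n}(Lh+Mh)=2(L+M)\sqrt h,\qquad
\int_\R P^j(c)\,dc=|Dy^j|(W_j\setminus K_j).
$$
Both right-hand sides are independent of $n$ and tend to $0$ with $h$, since $W_j$ decreases to
$K_j$. Let $c_j:=b_j+\sigma(b_j'-b_j)$ for $0<\sigma<1$. By Fatou's lemma we can fix $h$ such that
$$
\int_0^1\liminf_n\sum_j\big(R^j_n(c_j)+P^j(c_j)\big)\,d\sigma<\delta^2.
$$
Hence we can fix $\sigma$ and a subsequence along which
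\begin{equation}
\label{levels}
\sum_j\big(R^j_n(c_j)+P^j(c_j)\big)<\delta^2.
\end{equation}
Avoiding a null set of $\sigma$, we also ensure that each set $\{y^j>c_j\}$ has finite perimeter and
that $|\{y^j=c_j\}|=0$.

Let $d_j:=\dist(\cdot,K_j)$ and $\theta_j:=\max\{1-d_j/h,0\}$, and define $r\in X$ by
\begin{equation}
\label{decomp}
z'=r+\sum_j\alpha_j\theta_j1_{\{y^j>c_j\}}.
\end{equation}
Since $c_j>0$, this identity holds in the whole of $\Om'$. At a point of $K_j$ we have $\theta_j=1$,
and by \eqref{class} the function $1_{\{y^j>c_j\}}$ jumps from $0$ to $1$ while $z'$ jumps by
$\alpha_j$. So $r$ does not jump on $K_j$, and \eqref{rest} and \eqref{levels} give
\begin{equation}
\label{jumpr}
\hn(J(r))\le\hn\Big(J(z')\setminus\bigcup_jK_j\Big)+\sum_jP^j(c_j)\le\hn(J(z)\setminus\Gamma)+4\delta.
\end{equation}
Let $(r_n,w_n)$ be associated with $r$ by Proposition \ref{static}.

\vskip6pt\noindent
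{\it Step 3: the phase field.}
Write $s_+:=\max\{s,0\}$, and define
$$
\rho_n:=\min\Big\{1,\ \min_j\Big[\frac{|y^j_n-c_j|}{\ell_n}+\Big(\frac{d_j}h-1\Big)_+\Big]\Big\},
\qquad m_n:=v_n\rho_n.
$$
Since $y^j_n=0$ on $\pD$, we have $m_n\in V$ as soon as $\ell_n\le\min_jc_j$. Outside the sets
$A^j_n(c_j)$ we have $\rho_n=1$, while on $A^j_n(c_j)$ we have
$|\nabla\rho_n|\le|\nabla y^j_n|/\ell_n+1/h$. Therefore, as soon as $2\eps_n^2\le h^2$,
$$
\int_\Om\Big(\frac{\eps_n}2v_n^2|\nabla\rho_n|^2+\frac{(1-\rho_n)^2}{2\eps_n}\Big)dx
\le\sum_jR^j_n(c_j)<\delta^2.
$$
Now $|\nabla m_n|\le|\nabla v_n|+v_n|\nabla\rho_n|$ and $1-m_n\le(1-v_n)+(1-\rho_n)$. The triangle
inequality in $L^2$ gives
\begin{equation}
\label{mmm}
MM_n(m_n)^{1/2}\le MM_n(v_n)^{1/2}+\delta.
\end{equation}
We use the values of $m_n$ above $\delta$ for the phase field, and those below $\delta$ for a cut-off
function:
$$
\tilde v_n:=\min\Big\{w_n,\frac{(m_n-\delta)_+}{1-\delta}\Big\},\qquad
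\zeta_n:=\min\Big\{1,\frac{m_n}\delta\Big\}.
$$
Then $\tilde v_n\in V$, $\tilde v_n\le m_n\le v_n$, and
$$
MM_n(\tilde v_n)\le MM_n(w_n)+(1-\delta)^{-2}MM_n(m_n).
$$
With \eqref{mmm}, \eqref{jumpr} and Proposition \ref{static}, this proves \eqref{trsurf}. Moreover
$\zeta_n\to1$ in $L^2(\Om)$ by \eqref{mmm}. Since $\tilde v_n\nabla\zeta_n=0$ a.e.,
\begin{equation}
\label{cutoff}
\int_\Om(\eta_n+\tilde v_n^2)|\nabla\zeta_n|^2\,dx=\eta_n\|\nabla\zeta_n\|^2
\le\frac{2\eta_n}{\delta^2\eps_n}MM_n(m_n)\to0.
\end{equation}

\vskip6pt\noindent
{\it Step 4: the displacement.}
Imitating \eqref{decomp}, we set
$$
z_n:=r_n+\sum_j\alpha_j\zeta_n\theta_j1_{\{y^j_n>c_j\}}.
$$
Where $\theta_j>0$ we have $\zeta_n\le\rho_n/\delta\le|y^j_n-c_j|/(\delta\ell_n)$. Consequently
$$
\zeta_n\theta_j1_{\{y^j_n>c_j\}}=\min\Big\{\zeta_n\theta_j,\frac{(y^j_n-c_j)_+}{\delta\ell_n}\Big\}.
$$
This function belongs to $H^1_D$, and by locality its gradient is
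$1_{\{y^j_n>c_j\}}\nabla(\zeta_n\theta_j)$. Hence $z_n\in H^1_D$, and
$$
\nabla z_n-\nabla z'=(\nabla r_n-\nabla r)
+\sum_j\alpha_j\big(\zeta_n1_{\{y^j_n>c_j\}}-1_{\{y^j>c_j\}}\big)\nabla\theta_j
+\sum_j\alpha_j\theta_j1_{\{y^j_n>c_j\}}\nabla\zeta_n.
$$
Each of the three terms tends to $0$ in the $L^2$ norm with weight $\eta_n+\tilde v_n^2$. For the first
this follows from Proposition \ref{static}, as $\tilde v_n\le w_n$. The second is uniformly bounded and
tends to $0$ in measure, as $|\{y^j=c_j\}|=0$. For the third we use \eqref{cutoff}. Since
$\|\nabla z'-\nabla z\|\le\delta$, we obtain \eqref{trbulk}.
\end{proof}

\section{A final remark}
\label{final}

Assumption \eqref{null} entered only through Proposition \ref{static}. So Theorem \ref{mainthm}
holds for every relatively open $\pD$ for which that static approximation is valid. The
following example shows that it does not hold for all relatively open sets.

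Let $\Om$ be the unit disc of $\R^2$. For each $j\ge4$, divide $\partial\Om$ into $4^j$ arcs $A$ of length
$l_j:=2\pi4^{-j}$, and choose in each of them an open arc $A'$ of length $2^{-j}l_j$. Let $\pD$ be the
union of all the arcs $A'$ for all $j$. It is relatively open, and ${\mathcal H}^1(\pD)\le\pi/4$.
If $f$ is the trace of a function of $H^1_D$, then for each $j$
$$
\int_{\partial\Om}f^2\,d{\mathcal H}^1
=\frac{2^j}{l_j}\sum_A\int_A\int_{A'}|f(x)-f(x')|^2
\le2^jl_j\int_{\partial\Om}\int_{\partial\Om}\frac{|f(x)-f(x')|^2}{|x-x'|^2}.
$$
The last integral is finite because $f\in H^{1/2}(\partial\Om)$, and $2^jl_j\to0$. Hence
$H^1_D=H^1_0(\Om)$: the regularized problem has Dirichlet conditions on the whole circle.

Take $g_n(t)(x)=g(t)(x)=x_1$. The bounds of Step 1 in Section \ref{evofracture} and Lemma
\ref{lower}, applied with the whole circle as Dirichlet boundary, give $y\in X$ such that
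$$
\liminf_nF_n(u_n(0),v_n(0))\ge\int_\Om|\partial_1y+1|^2\,dx+{\mathcal H}^1(J),
$$
where $J$ is the jump set in $\R^2$ of the extension of $y$ by zero. Consider the horizontal chords at
heights $|x_2|<\frac12$. On almost every chord which misses $J$, the function $y$ is of class $H^1_0$,
so the integral of $|\partial_1y+1|^2$ over it is at least its length, which exceeds $1$. The heights
of the other chords form a set of measure at most ${\mathcal H}^1(J)$. So the right-hand side is at
least $1$. On the other hand, (F2) with $w=0$ gives $\Es(0)\le{\mathcal H}^1(\pD)\le\pi/4$ for every
quasi-static evolution of brittle fracture. Thus the convergence of the total energy fails at $t=0$,
along every sequence $\eps_n\to0$.

\begin{thebibliography}{99}

\bibitem{AFP}
L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity
Problems}, Oxford University Press, 2000.

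\bibitem{AT1}
L. Ambrosio, V. M. Tortorelli, Approximation of functionals depending on jumps by elliptic
functionals via $\Gamma$-convergence, {\it Comm. Pure Appl. Math.} {\bf 43} (1990), 999--1036.

\bibitem{AT2}
L. Ambrosio, V. M. Tortorelli, On the approximation of free discontinuity problems,
{\it Boll. Un. Mat. Ital. B} (7) {\bf 6} (1992), 105--123.

\bibitem{BFM}
B. Bourdin, G. A. Francfort, J.-J. Marigo, Numerical experiments in revisited brittle fracture,
{\it J. Mech. Phys. Solids} {\bf 48} (2000), 797--826.

\bibitem{CC}
A. Chambolle, V. Crismale, A density result in $GSBD^p$ with applications to the approximation of
brittle fracture energies, {\it Arch. Ration. Mech. Anal.} {\bf 232} (2019), 1329--1378.

\bibitem{DFT}
G. Dal Maso, G. A. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity,
{\it Arch. Ration. Mech. Anal.} {\bf 176} (2005), 165--225.

\bibitem{DMT}
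G. Dal Maso, R. Toader, A model for the quasi-static growth of brittle fractures: existence and
approximation results, {\it Arch. Ration. Mech. Anal.} {\bf 162} (2002), 101--135.

\bibitem{DF}
B. D. Duong, M. Friedrich, Eigenfracture approximation of quasi-static crack growth in brittle
materials, preprint, 2026, arXiv:2602.11915.

\bibitem{FL}
G. A. Francfort, C. J. Larsen, Existence and convergence for quasi-static evolution in brittle
fracture, {\it Comm. Pure Appl. Math.} {\bf 56} (2003), 1465--1500.

\bibitem{FM}
G. A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an energy minimization problem,
{\it J. Mech. Phys. Solids} {\bf 46} (1998), 1319--1342.

\bibitem{FS}
M. Friedrich, F. Solombrino, Quasistatic crack growth in 2d-linearized elasticity,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 27--64.

\bibitem{G}
A. Giacomini, Ambrosio-Tortorelli approximation of quasi-static evolution of brittle fractures,
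{\it Calc. Var. Partial Differential Equations} {\bf 22} (2005), 129--172. Statements and numbering
refer to arXiv:math/0303040.

\bibitem{GP}
A. Giacomini, M. Ponsiglione, A $\Gamma$-convergence approach to stability of unilateral minimality
properties in fracture mechanics and applications, {\it Arch. Ration. Mech. Anal.} {\bf 180}
(2006), 399--447.

\end{thebibliography}

\end{document}
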